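\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mon}{\vec{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[The optimal radius for the HCIZ and BGW expansions]{The Optimal Radius in the Topological Expansion of the HCIZ and BGW Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Objective}
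This paper determines the largest disc of complex couplings on which the Harish-Chandra/Itzykson--Zuber (HCIZ) and Br\'ezin--Gross--Witten (BGW) integrals,
\[
I_N=\int_{\mathrm U(N)}e^{zN\Tr AUBU^{-1}}\,dU,\qquad
J_N=\int_{\mathrm U(N)}e^{zN\Tr(AU+BU^{-1})}\,dU,
\]
both have a topological expansion which is uniform in the external fields.

The first integral is an entire function of $z$ and the eigenvalues $a_i,b_i$ of $A,B$. The second is an entire function of $z$ and the eigenvalues $c_i$ of $AB$. Let $\|\cdot\|_\varepsilon$ be the sup norm on the polydisc where $|z|\le\varepsilon$ and all these eigenvalues have modulus at most one. With $p_\alpha$ the Newton polynomials and $\mon_g$ the monotone Hurwitz numbers, put
\begin{align*}
F_N^{(g)}&=\sum_{d\ge1}\frac{z^d}{d!}\sum_{\alpha,\beta\vdash d}
\frac{p_\alpha(a)}{(-N)^{\ell(\alpha)}}\frac{p_\beta(b)}{(-N)^{\ell(\beta)}}\mon_g(\alpha,\beta),\\
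G_N^{(g)}&=\sum_{d\ge1}\frac{(-z^2)^d}{d!}\sum_{\beta\vdash d}
\frac{p_\beta(c)}{(-N)^{\ell(\beta)}}\mon_g(\beta).
\end{align*}
The main theorem of Novak \cite{N1,N2} states that, for some $\varepsilon>0$, these are the coefficients of uniform asymptotic expansions of $\log I_N$ and $\log J_N$. No value of $\varepsilon$ is given; in \cite{N2} it is an unspecified number smaller than $2/27$.

\subsection{Results}
We show that the optimal constant is $1/4$.

\begin{thm}\label{main}
Let $0<\varepsilon<1/4$. For all large $N$, the integrals $I_N$ and $J_N$ have no zeros on the polydisc of radius $\varepsilon$. For each $g$, the series $F^{(g)}_N$ and $G_N^{(g)}$, summed in order of degree, converge uniformly there and are bounded independently of $N$. For each $k\ge0$,
\[
\Big\|\log I_N-\sum_{g=0}^kN^{2-2g}F_N^{(g)}\Big\|_\varepsilon+
\Big\|\log J_N-\sum_{g=0}^kN^{2-2g}G_N^{(g)}\Big\|_\varepsilon=O(N^{-2k}).
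\]
If $\varepsilon>1/4$, then $I_N$ has a zero in the polydisc for every large even $N$, so no such expansion exists.
\end{thm}

By the determinantal formula for $I_N$, the non-vanishing statement has an elementary reformulation.

\begin{cor}
If $\varepsilon<1/4$ and $N$ is large, a nonzero function $\sum_{j=1}^N\gamma_je^{b_jx}$ with $|b_j|\le1$ has at most $N-1$ zeros in $|x|\le\varepsilon N$. The constant $1/4$ cannot be increased.
\end{cor}

We do not decide the endpoint $\varepsilon=1/4$, our threshold for $N$ is ineffective, and we do not claim that $1/4$ is optimal for $J_N$ taken alone. The proof has three stages.

\subsubsection{Exact formulas}
We let the size of the matrices vary. Section \ref{sec:exact} gives identities which relate the HCIZ integrals of neighbouring sizes, and exhibits zeros which approach $z=1/4$.

\subsubsection{Stable asymptotics}
At $N=\infty$, the HCIZ integral is described by two disjoint conformal discs in the Riemann sphere. Section \ref{sec:stable} proves two inequalities for these objects when $|z|<1/4$. The first keeps the discs apart. The second excludes a configuration which we call a critical node.

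\subsubsection{Functional asymptotics}
Section \ref{sec:functional} reduces the expansion to non-vanishing. We then show by compactness that a first failure of the HCIZ asymptotics at $|z|<1/4$ would produce a critical node. The BGW integral is handled by a Riemann--Hilbert argument.

\subsection{Context}
For real parameters, the leading asymptotics of $I_N$ were predicted by Matytsin \cite{Mat} and proved by Guionnet and Zeitouni \cite{GZ}. Expansions at small real coupling are in \cite{CGM,GN}. Goulden, Guay-Paquet and Novak \cite{GGN} identified the Taylor coefficients of $\log I_N$ and isolated non-vanishing as the obstacle to complex asymptotics. From \cite{GGN,N1} we use only the formula for these coefficients, and from \cite{GGN5} an exponential bound on monotone Hurwitz numbers. In particular, we do not assume Novak's theorem.

Several ingredients have precedents. The Toda structure of $I_N$ was used by Zinn-Justin \cite{ZJ}. The description of dispersionless Toda solutions by conformal maps is due to Wiegmann and Zabrodin \cite{WZ}, and was developed for pairs of maps by Teo \cite{Teo}. Lemma \ref{descent} is a complex Rolle theorem, in the spirit of \cite{W}. Proposition \ref{reduce} uses the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. Section \ref{sec:bgw} uses the Deift--Zhou method \cite{DKMVZ}, which Claeys and Wielonsky \cite{CW} applied to a related interpolation problem with nodes of size $N^{1-\alpha}$.

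\section{Exact Formulas}\label{sec:exact}

We write $\D_r$ for the open disc of radius $r$, and $\D=\D_1$. Norms $\|\cdot\|_1,\|\cdot\|_2$ refer to normalized Lebesgue measure on the unit circle. Put $P_b(y)=\prod_j(y-b_j)$ and $\G_\mu(y)=\int(y-b)^{-1}d\mu(b)$. If $\mu$ is a probability measure on $\cD$, then $\re y\G_\mu(y)\ge1/2$ for $|y|>1$.

\subsection{Determinants}
A \emph{configuration} of size $n$ is a pair $\omega=(a;b)$ of $n$-element multisets in $\C$. For $\theta>0$, the HCIZ formula \cite{HC,IZ} reads
\[
Z(\omega):=\int_{\mathrm U(n)}e^{\theta\Tr AUBU^{-1}}dU
=\prod_{j<n}\frac{j!}{\theta^j}\cdot\frac{\det[e^{\theta a_ib_j}]}{\Delta(a)\Delta(b)}.
\]
After rotating $a$, we have $I_N=Z$ with $n=N$ and $\theta=|z|N$. Every statement below has a twin with $a$ and $b$ exchanged.

For $p=(x,y)$, let $\omega+p$ be obtained by adjoining $x$ to $a$ and $y$ to $b$. We call $p$ a \emph{probe} if $p\in\cD^2$, write $xy$ for $(x,y)$ in subscripts, and set $o=(0,0)$. Define
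\[
S_ph(\omega)=h(\omega+p),\quad D_p=S_p-1,\quad f=\log Z,\quad
\Lambda_p=D_pf,\quad \Phi_{p,p'}=D_pD_{p'}f.
\]
Logarithms are continued from the zero configuration. The integral gives
\begin{equation}\label{ward}
\sum_i\partial_{a_i}f=\theta\sum_jb_j,\qquad \theta\partial_\theta f=\sum_ia_i\partial_{a_i}f.
\end{equation}
The Desnanot--Jacobi identity gives the Fay identity and its confluent form:
\begin{gather}
e^{-\Phi_{xy,x'y'}}-e^{-\Phi_{xy',x'y}}=\frac{\theta}{n+1}(x-x')(y-y'),\label{fay}\\
\frac{Z(\omega)Z(\omega+2o)}{Z(\omega+o)^2}=\frac{n+1}{\theta}H(\omega),\qquad
H(\omega):=\partial_x\partial_yf(\omega+p)\big|_{p=o}.\label{toda}
\end{gather}
Let $V_a$ be the kernel of $\prod_i(\partial_y-\theta a_i)$. Then $Z(a;b)=0$ if and only if some nonzero element of $V_a$ is divisible by $P_b$. Expanding the determinant in a column shows that $P_b(y)Z(\omega+p)\in V_{(x,a)}$ and
\begin{equation}\label{coef}
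\prod_i(\partial_y-\theta a_i)\big[P_b(y)Z(\omega+p)\big]=n!\,Z(\omega)e^{\theta xy}.
\end{equation}

\subsection{Zeros near $1/4$}\label{sec:zeros}
Let $N$ be even, let $a=(1,-1,\dots,-1)$, and let $b$ consist of $N/2$ copies each of $\pm i$. As $\Tr B=0$, we may replace $a$ by $(2,0,\dots,0)$. The character expansion then gives
\[
I_N=\sum_{j\ge0}\frac{(2zN)^jh_j(b)}{N(N+1)\cdots(N+j-1)}={}_0F_1\Big(\frac{N+1}2;-z^2N^2\Big),
\]
where $\sum_j h_j(b)u^j=(1+u^2)^{-N/2}$. Thus $I_N$ vanishes when $2zN$ is the first positive zero of the Bessel function of order $(N-1)/2$. That zero is $N/2+O(N^{1/3})$, which proves the last assertion of Theorem \ref{main}.

\subsection{Descent}
The following lemma removes one eigenvalue $\xi$, at the cost of moving $b$.

\begin{lem}\label{descent}
Let $\omega=(\xi,a;b)$ have size $n$, with $b\in\D^n$. Fix $x$ and $\kappa>1$, and let $p=(x,y)$. Suppose that $Z(\omega+p)\ne0$ for $|y|\le\kappa$, and that $W=\partial_yf(\omega+p)$ satisfies $|y(W-\theta\xi)|\le(\frac12-c)n$ there, with $c>0$. Put
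\[
\phi(y)=\frac yn\Big(\frac{P_b'}{P_b}+W-\theta\xi\Big).
\]
Then $P_b\phi/y$ has exactly $n-1$ zeros $\tilde b$ in $\cD_\kappa$, all in $\D$. The factors $\phi_-=yP_{\tilde b}/P_b$ and $\phi_+=\phi/\phi_-$ satisfy $\|\log\phi_\pm\|_2\le C(c)$.

Let $\tilde\omega=(a;\tilde b)$. If $Z(\tilde\omega+p)\ne0$ for $|y|\le\kappa$, then
\begin{equation}\label{step}
Z(\tilde\omega)Z(\omega+p)\phi_+(y)=Z(\omega)Z(\tilde\omega+p),
\end{equation}
and $\tilde W=\partial_yf(\tilde\omega+p)$ satisfies
\begin{equation}\label{jack}
\max_{\cD_\kappa}|W|\le\max_{\cD_\kappa}|\tilde W|+\max_{|y|=\kappa}
\Big|\frac{(yP_b'/P_b)'-\theta\xi}{n\phi}-\frac{\phi_-'}{\phi_-}\Big|.
\end{equation}
\end{lem}

\begin{proof}
We have $\re\phi\ge c$ on $1\le|y|\le\kappa$, so the argument principle counts the zeros. The function $\log(yP_b'/nP_b)$ vanishes at infinity and has bounded imaginary part, so it is bounded in $L^2$. It differs from $\log\phi$ by a bounded function. Finally, $\log\phi_-$ and $\log\phi_+$ are the negative and nonnegative Fourier parts of $\log\phi$.

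The function $(\partial_y-\theta\xi)[P_bZ(\omega+p)]=nP_{\tilde b}\phi_+Z(\omega+p)$ lies in $V_{(x,a)}$ and is divisible by $P_{\tilde b}$. Since $Z(\tilde\omega+p)\neq0$, such functions form a line, spanned by $P_{\tilde b}Z(\tilde\omega+p)$. Applying $\prod_i(\partial_y-\theta a_i)$ and \eqref{coef} identifies the constant of proportionality, and gives \eqref{step}.

Hence $\tilde W=W+\phi'/\phi-\phi_-'/\phi_-$. At a point of $|y|=\kappa$ where $|W|$ is maximal, $yW'=\lambda W$ with $\lambda\ge0$ (Jack's lemma). There $\tilde W$ equals $W(1+(1+\lambda)/n\phi)$ plus the last expression in \eqref{jack}, and $|1+(1+\lambda)/n\phi|\ge1$.
\end{proof}

The cost of moving $b$ is controlled as follows.

\begin{lem}\label{lip}
Let $h$ be symmetric and holomorphic near $\cD^n$, with $|\partial_jh|\le K$ on $\cD^n$. For $b,b'\in\D^n$ we have $|h(b)-h(b')|\le2K\|\log(P_b/P_{b'})\|_1$, where the logarithm vanishes at infinity.
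\end{lem}

\begin{proof}
Let $\mathcal B$ be the Blaschke product with zeros $b$. The value of $h$ at the roots of $\mathcal B=\lambda$ is holomorphic in $\lambda\in\cD$, so $h(b)$ is its mean over $|\lambda|=1$. Write $\mathcal B(e^{i\varphi})=e^{i\vartheta(\varphi)}$, where
\[
\vartheta(\varphi)=n\varphi+2\operatorname{Im}\sum_j\log(1-b_je^{-i\varphi})
\]
is increasing. For $\lambda=e^{iu}$, the roots have arguments $\vartheta^{-1}(u+2\pi j)$. With $\vartheta_1$ the corresponding function for $b'$, we get
\[
|h(b)-h(b')|\le\frac K{2\pi}\int_0^{2\pi n}|\vartheta^{-1}-\vartheta_1^{-1}|\,du
=\frac K{2\pi}\int_0^{2\pi}|\vartheta-\vartheta_1|\,d\varphi.\qedhere
\]
\end{proof}

\section{Stable Asymptotics}\label{sec:stable}

In this section $N=\infty$, and $t$ stands for $1/|z|$. Fix $t_1>t_0>4$, and $\kappa>1$ with $4\kappa^4<t_0$.

\subsection{A Wiener--Hopf inequality}
Let $\mu$ be a probability measure on $\cD$, and let $\psi$ be holomorphic near $\cD$ with $|\psi|<1/2$ on $\cD$. Integrating over a circle just outside the unit circle, define
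\[
\V(\mu,\psi)=\frac1{2\pi i}\oint\log\big(y(\G_\mu+\psi)\big)\,dy.
\]

\begin{lem}\label{wh}
We have $|\V(\mu,\psi)|\le1$.
\end{lem}

\begin{proof}
Sweeping $\mu$ onto the unit circle does not change $\G=\G_\mu$ outside it. By approximation we may assume that $\mu$ has $n$ atoms, all on the circle. Let $P$ be the monic polynomial vanishing at the atoms. By the argument principle, $P(\G+\psi)$ has $n-1$ zeros in $\cD$, all in $\D$. Let $Q$ be their monic polynomial, and put $R=P/Q$. Then $\V$ is the coefficient of $1/y$ in $\log(yQ/P)$. With a subscript minus denoting the negative Fourier part,
\[
R=y-\V+R_-,\qquad \G R=1+(\G R)_-.
\]
Since $(\G+\psi)R$ is holomorphic on $\cD$, we have $(\G R)_-=-(\psi R_-)_-$. Thus $4\|\G R\|_2^2\le4+\|R_-\|_2^2$.

On the circle, $2y\G=1+i\tau$ with $\tau$ real. Therefore
\[
4\|\G R\|_2^2=1+|\V|^2+\|R_-\|_2^2+\|\tau R\|_2^2,
\]
and it remains to show that $\|\tau R\|_2^2\ge2$. We have $i\tau R=\tilde P/Q$, where $\tilde P=(2y\G-1)P$ is monic of degree $n$ and $|\tilde P(0)|=1$. Let $Q^*(y)=y^{n-1}\overline{Q(1/\bar y)}$. The functions $y$ and $Q^*/Q$ are orthonormal, and the inner products of $\tilde P/Q$ with them are $1$ and $\tilde P(0)$. Bessel's inequality completes the proof.
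\end{proof}

\subsection{Limit curves}
Let $t\in[t_0,t_1]$, and let $\mu_A,\mu_B$ be probability measures on $\cD$. A \emph{limit curve} is a pair of univalent maps $s_A,s_B$ from a neighbourhood of $\cD$ to the Riemann sphere with the following properties. The sets $D_A=s_A(\cD)$ and $D_B=s_B(\cD)$ are disjoint. For suitable constants, the functions
\begin{equation}\label{XY}
X(s)=c_X+t\int\frac{s_B'(b)\,d\mu_B(b)}{s-s_B(b)},\qquad
Y(s)=c_Y+t\int\frac{s_A'(a)\,d\mu_A(a)}{s-s_A(a)}
\end{equation}
satisfy $X\circ s_A=Y\circ s_B=\mathrm{id}$. Finally, the functions
\[
v=Y\circ s_A-t\G_{\mu_A},\qquad w=X\circ s_B-t\G_{\mu_B},
\]
which extend holomorphically to $\cD$, are bounded by $\kappa$ near $\cD$. A M\"obius change of the coordinate $s$ affects only $c_X$ and $c_Y$.

Let $\Sigma$ be the complement of $D_A\cup D_B$. With $s,s',\sigma,\sigma'$ standing for $s_A(x)$, $s_A(x')$, $s_B(y)$, $s_B(y')$, put
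\begin{equation}\label{szego}
\mathcal E_{xy,x'y'}=-t\,\frac{(s-s')(\sigma-\sigma')}{(x-x')(y-y')(s-\sigma')(s'-\sigma)}.
\end{equation}

\begin{lem}\label{curve}
Every limit curve has the following properties, and their twins.
\begin{enumerate}
\item[(a)] Outside $D_B$, the function $X$ takes each value in $\D_{\kappa^3}$ exactly once. Its inverse extends $s_A$ to $\D_{\kappa^3}$, and $|v|\le1$ there.
\item[(b)] The map $(X,Y)$ is an injective immersion on $\Sigma$.
\item[(c)] We have $|\log|\mathcal E||\le M_0$ when three arguments lie in $\cD$ and the fourth in $\cD_{\kappa^2}$. Here $M_0$ depends only on $t_0,t_1,\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $|\xi|<\kappa^3$, the function $y(X(s_B(y))-\xi)$ has positive real part just outside the unit circle. The argument principle gives the first claim. For $|\xi|<1$ we have $v(\xi)=\frac1{2\pi i}\oint Y\,dX/(X-\xi)$, around $D_A$. Move the contour across $\Sigma$ and integrate by parts to get
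\[
v(\xi)=\V(\mu_B,(w-\xi)/t).
\]
This persists for $|\xi|<\kappa^3$, and Lemma \ref{wh} applies.

(b) For small $\epsilon>0$, the last formula and its twin exhibit $(v,w)$ as a fixed point of a holomorphic map $\mathcal T$ on the ball of radius $\kappa$ in $H^\infty(\D_{1+\epsilon})^2$. By Lemma \ref{wh}, $\mathcal T$ takes values in the closed unit ball. So $\mathcal T+\lambda(\mathcal T-(v,w))$ also preserves the ball of radius $\kappa$, for small $\lambda>0$. Cauchy's estimate for its iterates shows that $d\mathcal T$ fixes no nonzero vector at $(v,w)$.

Suppose that $(X,Y)$ takes the same value at distinct $q,q'\in\Sigma$, or that $dX=dY=0$ at $q\in\Sigma$. Let $\eta=d\log\frac{s-q}{s-q'}$ or $\eta=ds/(s-q)^2$ respectively. Put $\dot w=\eta/dY$ near $D_B$ and $\dot v=-\eta/dX$ near $D_A$. The first component of $d\mathcal T(\dot v,\dot w)$ is $\frac1{2\pi i}\oint\eta/(X-\xi)$, around $D_B$. The residues in $\Sigma$ sum to zero, so this equals $\dot v(\xi)$. Likewise the second component is $\dot w$, a contradiction.

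(c) Normalize by $s_A(0)=0$, $s_A'(0)=1$, $s_B(0)=\infty$. On $\D_{\kappa^3}$, the functions $s_A$ and $1/s_B$ are univalent, and they range over normal families by Koebe's theorems. As $1=X'(0)=t\int(1/s_B)'d\mu_B$, no limit of the functions $1/s_B$ is constant. So all limit pairs are univalent, and the image of $\D_{\kappa^3}$ under either map omits the image of $\cD$ under the other. Compactness gives the bound.
\end{proof}

\subsection{Critical nodes}
A \emph{critical node} of a limit curve is a coordinate $s$ on the sphere, together with a real number $L$, such that:
\begin{enumerate}
\item[(N1)] $|s_A|\le e^{-L}$ on $\cD$ with equality on $\supp\mu_A$, and $|s_B|\ge1$ on $\cD$ with equality on $\supp\mu_B$;
\item[(N2)] $\int(s_A'/s_A)\,d\mu_A=\int(s_B'/s_B)\,d\mu_B=0$;
\item[(N3)] $\int(as_A'/s_A)\,d\mu_A=-\int(bs_B'/s_B)\,d\mu_B=L$.
\end{enumerate}

\begin{prop}\label{nonode}
No limit curve has a critical node.
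\end{prop}

\begin{proof}
\emph{Step 1: normalization.} By (N1), both measures live on the unit circle, and the integrands in (N3) are positive on the supports. So $L>0$. Put $\rho=e^{-L}$ and $T=tL$, and define probability measures
\[
d\nu_A=\frac{as_A'}{Ls_A}\,d\mu_A,\qquad d\nu_B=-\frac{bs_B'}{Ls_B}\,d\mu_B.
\]
Write $\E$ for integration against $\nu_A\otimes\nu_B$. By (N2), $\E a=\E b=0$. The functions $\alpha=s_A(a)/\rho$ and $\beta=1/s_B(b)$ are unimodular on the supports.

By (N2) and \eqref{XY}, $X(0)=X(\infty)=:x_0$ and $Y(0)=Y(\infty)=:y_0$. With
\[
\N(a,b)=\frac T2\,\frac{1+\rho\alpha\beta}{1-\rho\alpha\beta},
\]
the relations $X\circ s_A=Y\circ s_B=\mathrm{id}$ give
\begin{equation}\label{marg}
\int\bar b\,\N\,d\nu_B=a-x_0,\qquad\int\bar a\,\N\,d\nu_A=b-y_0.
\end{equation}

We claim that $R:=\max(|x_0|,|y_0|)<1$. If $|y_0|>1$, then $\infty\in\Sigma$, so $|x_0|>1$ by Lemma \ref{curve}(a), and so $0\in\Sigma$. This contradicts Lemma \ref{curve}(b). Thus $|y_0|\le1$, and likewise $|x_0|\le1$. If $|x_0|=1$, then $0\in\partial D_A$, where $|Y|>1$. So $|x_0|<1$, and likewise $|y_0|<1$.

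\emph{Step 2: a positive kernel.} Put $r=|x_0|$ and $x(\zeta)=X(\rho\zeta)$. By Lemma \ref{curve}(a), $|x|\ge1$ on the unit circle, and the only zero of $x-x_0$ in $\cD$ is a simple one at $0$. Hence
\[
\Theta(\zeta)=\zeta\,\frac{1-\bar x_0x(\zeta)}{x(\zeta)-x_0}
\]
is holomorphic near $\cD$ and bounded by one on $\cD$. Its Pick kernel
\[
\frac{1-\Theta(\zeta)\overline{\Theta(\zeta')}}{1-\zeta\bar\zeta'}
\]
is therefore positive semidefinite on the set consisting of $0$ and the points $\alpha$. Multiplying its value at $(\alpha,\alpha')$ by $(a-x_0)\overline{(a'-x_0)}$ gives the positive semidefinite kernel
\[
\Pi(a,a')=(1-\bar x_0a)(1-x_0\bar a')-(1-r^2)K(a,a'),\qquad
K(a,a')=\frac{1-a\bar a'}{1-\alpha\bar\alpha'}.
\]
On the diagonal, $K(a,a)=s_A/(as_A')$, so $T\int K(a,a)\,d\nu_A=t$. Taking a divided difference of \eqref{XY},
\begin{equation}\label{K}
TK(a,a')=\bar a'\int\bar b\,\big(\N(a,b)+\tfrac T2\big)\big(\N(a',b)-\tfrac T2\big)\,d\nu_B.
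\end{equation}
Put $E=\E\N+x_0y_0$. From \eqref{marg}, \eqref{K} and the identity $\bar aa'K=\bar K-(1-\bar aa')$, integration against $\nu_A\otimes\nu_A$ gives
\[
T\iint K=E+\tfrac T2,\qquad T\iint\bar aK=-2y_0,\qquad T\iint\bar aa'K=E-\tfrac T2.
\]
In particular $E$ is real. The value of the quadratic form $\Pi$ on the function $\bar a+\gamma$, for $\gamma\in\C$, is
\begin{equation}\label{form}
\Pi_\gamma=|\gamma-\bar x_0|^2-\frac{1-r^2}T\Big((1+|\gamma|^2)E-(1-|\gamma|^2)\tfrac T2-4\re\bar\gamma y_0\Big)\ge0.
\end{equation}
The trace of $\Pi$ is at least the sum of its values on the orthonormal functions $1$ and $\bar a$. This says that
\begin{equation}\label{trace}
E\ge t/2>2.
\end{equation}

Everything so far is symmetric in $A$ and $B$. Apply \eqref{form} on the side where $r=R$, with $|\gamma|=1$ and $\bar x_0=R\gamma$. In terms of $h=\frac12-E/T$, we get
\begin{equation}\label{h}
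h\ge\frac R{1+R}-\frac{2R}T,\qquad
\frac{\re x_0y_0}T\ge\frac R2\Big(\frac R{1+R}-h\Big).
\end{equation}
By \eqref{trace}, $h\le\frac12-\frac1{2L}$. Combining this with the first inequality in \eqref{h} and $t>4$ yields
\begin{equation}\label{L}
L\ge1+R.
\end{equation}

\emph{Step 3: $R\le0.22$ and $h\le0.091$.} If $L\le1.22$, both bounds follow from \eqref{L} and $h\le\frac12-\frac1{2L}$. Suppose that $L\ge1.22$.

Multiply the identity $\bar\alpha(\N-\frac T2)=\rho\beta(\N+\frac T2)$ by $\bar a\bar b$ and integrate. By \eqref{marg},
\[
\E[\bar\alpha(1-x_0\bar a)]=\rho\,\E[\beta(1-y_0\bar b)],
\]
so $|\E\bar\alpha-\rho\E\beta|\le(1+\rho)R$. Together with its twin, this gives $|\E\alpha-\E\bar\beta|\le2R$, and hence $\re\E\alpha\beta\ge-R^2$. By Jensen's inequality,
\[
\frac{\re\E\N}T=\frac12\,\E\frac{1-\rho^2}{1+\rho^2-2\rho\re\alpha\beta}
\ge\frac12-\frac{\rho^2+\rho R^2}{1+\rho^2}\ge\frac12-0.0802-0.272R^2.
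\]
The second inequality in \eqref{h} now gives
\begin{equation}\label{hh}
\Big(1-\frac R2\Big)h+\frac{R^2}{2(1+R)}\le0.0802+0.272R^2.
\end{equation}
Since $T\ge4(1+R)$, the first inequality in \eqref{h} gives $h\ge R/(2(1+R))$. Therefore
\[
\frac{R(2+R)}{4(1+R)}\le0.0802+0.272R^2.
\]
The left side is concave and the right side is convex, and the inequality fails at $R=0.22$ and at $R=1$. So $R<0.22$, and then \eqref{hh} gives $h\le0.0802/0.89<0.091$.

\emph{Step 4: $\epsilon:=1/(T\rho)\le0.72$.} If $1\le L\le1.37$, then $T\rho\ge4Le^{-L}>1.39$. For larger $L$, note that $t=\E[\bar a\bar b\N^2]$ by \eqref{K}, and $\E[\bar a\bar b\N]=1$ by \eqref{marg}. The values of $\N$ lie on the circle with centre $c=\frac T2\coth L$ and radius $T/(2\sinh L)$. Thus
\[
T\coth L-t=-\E[\bar a\bar b(\N-c)^2]\le\frac{T^2}{4\sinh^2L}.
\]
This says that $T\rho\ge e^L(1-\rho^2)^2(\coth L-1/L)$. The right side is increasing, and exceeds $1.40$ at $L=1.37$.

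\emph{Step 5: the contradiction.} Exchanging $A$ and $B$ if necessary, assume $|\E\bar a\alpha|\le|\E\bar b\beta|$. Put
\[
\varpi=|\Theta(0)|=\frac{(1-r^2)\epsilon}{|\E\bar b\beta|}\in[(1-r^2)\epsilon,1].
\]
Under the Pick kernel, the measure $(\bar a+\bar x_0)(a-x_0)\,d\nu_A$ on the points $\alpha$ has squared norm $\Pi_{\bar x_0}$, and the unit mass at $0$ has squared norm $1-\varpi^2$. Their inner product is
\[
1-r^2-\overline{\Theta(0)}\,\big(\E\bar a\alpha-\bar x_0^2\,\E a\alpha\big),
\]
which has modulus at least $(1-r^2)(1-\epsilon)-r^2\varpi$. Give the point mass modulus $(1-r^2)/2$ and the worst phase. Positivity yields
\[
\frac{\Pi_{\bar x_0}}{(1-r^2)^2}\ge\frac34-\epsilon-\frac{r^2\varpi}{1-r^2}+\frac{\varpi^2}4
\ge\frac34-\epsilon+\frac{\epsilon^2}4-\frac{r^2}{1-r^2}-\frac{r^2\epsilon^2}2.
\]
On the other hand, \eqref{form} with $E>2$ and $T>4$ gives
\[
\frac{\Pi_{\bar x_0}}{(1-r^2)^2}=h+\frac{4\re x_0y_0-2r^2E}{T(1-r^2)}\le h+\frac{r(R-r)}{1-r^2}.
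\]
Steps 3 and 4 now imply
\[
0.159<\frac34-\epsilon+\frac{\epsilon^2}4\le h+\frac{R^2}{1-R^2}+\frac{R^2\epsilon^2}2<0.091+0.051+0.013=0.155.\qedhere
\]
\end{proof}

\section{Functional Asymptotics}\label{sec:functional}

In this section we return to finite $N$ and prove Theorem \ref{main}.

\subsection{Reduction to non-vanishing}

\begin{prop}\label{reduce}
Suppose that, for all large $N$, the integral $I_N$ has no zeros on the polydisc of radius $r\le1$. Then the assertions of Theorem \ref{main} about $I_N$ and $F_N^{(g)}$ hold for all $\varepsilon<r$. The same is true for $J_N$ and $G_N^{(g)}$.
\end{prop}

\begin{proof}
We treat $I_N$; for $J_N$, use one measure and the variable $z^2$. Let $F_{g,d}(\mu,\nu)$ be the coefficient of $z^d$ in $F^{(g)}_N$, viewed as a polynomial in the moments of two probability measures on $\cD$. Put $F_d(\hbar)=\sum_g\hbar^{2g}F_{g,d}$. By \cite{GGN,N1}, for $d\le N$ the coefficient of $z^d$ in $N^{-2}\log I_N$ is $F_d(1/N)$, evaluated at the empirical measures. Since $\re\log I_N\le N^2$, the Borel--Carath\'eodory inequality bounds this coefficient by $2r^{-d}$, for every $d$.

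We use the following fact. Let $P$ be a polynomial of degree at most $K$, with $|P(1/m)|\le S$ for all integers $m\ge m_0$, where $m_0\geq4K^2$. Then
\begin{equation}\label{markov}
|P^{(j)}|\le2S(2K^2m_0)^j\quad\text{on }[0,1/m_0].
\end{equation}
Indeed, Markov's inequality gives $\sup|P'|\le2K^2m_0\sup|P|$ on this interval. The nodes are $m_0^{-2}$-dense, so $\sup|P|\le2S$, and we iterate.

Fix $N$, and let $S$ be the supremum of $|F_d(1/N)|$ over all pairs of measures. Replace $\mu,\nu$ by the empirical measures of $m$ independent samples. The expectation of $F_d(1/N)$ is then a polynomial in $1/m$ of degree at most $2d$, whose value at $0$ is the original one. Taking $m=N$ and using \eqref{markov}, we get $S\le2r^{-d}+Cd^4S/N$. Hence $S\le4r^{-d}$ whenever $N\ge C'd^4$.

The number $\mon_g(\alpha,\beta)$ counts certain walks of at most $2g+2d$ transpositions on the symmetric group of degree $d$. So $|F_{g,d}|\le(2d)^{4g+4d}$. Truncating $F_d$ at $g=4d^2+k$ therefore changes it by at most $(8d^2\hbar)^{2k+2}$ for $0\le\hbar\le1/(8d^2)$. Apply \eqref{markov} to the truncation, with $m_0=C_kd^4$. We obtain $|F_{g,d}|\le C_kd^{C_k}r^{-d}$ for $g\le k$, and
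\[
\Big|[z^d]N^{-2}\log I_N-\sum_{g\le k}N^{-2g}F_{g,d}\Big|\le C_kd^{C_k}r^{-d}N^{-2k-2}
\]
for $N\ge m_0$. For $N<m_0$ the last estimate follows from the bounds on its individual terms, after increasing $C_k$. Multiply by $\varepsilon^d$ and sum over $d$.
\end{proof}

\subsection{Small coupling}

\begin{lem}\label{small}
There is $\varepsilon_0>0$ such that no $I_N$ vanishes on the polydisc of radius $\varepsilon_0$.
\end{lem}

\begin{proof}
In this proof only, $\theta=1$, $\kappa$ is a large absolute constant, and $\eta=\kappa^{-2}$. We show by induction on the size $n$ that $Z\neq0$ and $|\partial_yf|\le C_0\eta n$ whenever $|a_i|<\eta n/4$, one $b$-coordinate $y$ lies in $\cD_\kappa$, and the others lie in $\cD$. This is clear for $n=1$.

At size $n+1$, let one $a$-coordinate satisfy $|\xi|<\eta n$, and let the others satisfy $|a_i|<\eta n/4$. Suppose that $|W|\le2C_0\eta(n+1)$. For large $\kappa$, Lemma \ref{descent} applies with $c=1/4$. The last term of \eqref{jack} is then at most an absolute constant times $\eta$, and we take $C_0\geq1$ to be that constant. So in fact $|W|\le C_0\eta(n+1)$.

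Now scale all $a$-coordinates by a factor which increases from $0$ to $1$. A bound on $W$ for all $b$ also bounds $f$, by integration from $b=0$, so it prevents zeros from entering. By continuity, the improved bound holds throughout.

Any of the $n+1$ coordinates may play the role of $\xi$. A holomorphic function on a union of polydiscs centred at $0$ extends to the logarithmically convex hull, with the same bound. Applied to $f$ and $\partial_yf$, this gives the claim for $|a_i|<4^{1/(n+1)}\eta n/4$. This radius is at least $\eta(n+1)/4$.
\end{proof}

\subsection{The first failure}
Fix $t_0>4$ and $\kappa>1$ with $4\kappa^4<t_0$. Through Section \ref{sec:char} we assume, for a contradiction, that for infinitely many $n$ the function $Z$ has a zero in the closed unit polydisc for some $\theta\le n/t_0$.

Let $\Omega_n$ be the set of configurations of size $n$ with all coordinates in $\cD$, except for at most one in $\cD_{\kappa^2}$. Let $\var_nh$ be the supremum of $|h(\omega)-h(\omega^*)|$, where $\omega\in\Omega_n$, and $\omega^*\in\Omega_n\cup\Omega_{n+1}$ arises from $\omega$ by changing one coordinate or adjoining a probe. If $h$ depends on probes, we take the supremum over them too. By the Borel--Carath\'eodory inequality,
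\begin{equation}\label{cauchy}
|\partial h|\le C\var_n\re h
\end{equation}
for the derivative in any coordinate lying in $\cD_\kappa$, when the other coordinates lie in $\cD$.

Given $M\geq1$ and $\delta>0$, say that $(n,\theta)$ is \emph{good} if $Z\ne0$ on $\Omega_n,\dots,\Omega_{n+3}$ and:
\begin{enumerate}
\item[(H1)] at size $n$, $|\partial f|\le\kappa\theta$ for the derivatives just described;
\item[(H2)] $\var_n\re\Lambda\le M$;
\item[(H3)] $\var_n\Phi\le\delta$.
\end{enumerate}
Let $\theta_n$ be the supremum of those $\theta$ for which $(n,\theta')$ is good for all $\theta'\le\theta$.

There is $t_1>t_0$, independent of $M$ and $\delta$, such that $\theta_n\ge n/t_1$ for all $n\ge n_1(\delta)$. To see this, put $z=\theta/n$. By Lemma \ref{small}, Proposition \ref{reduce} and the Schwarz lemma,
\[
f=n^2F_n^{(0)}+F_n^{(1)}+O(zn^{-2})
\]
for small $z$ and coordinates in $\cD_{\kappa^3}$. For $j\le3$, a $j$-fold difference of the monomial $\theta^dn^{2-d-\ell(\alpha)-\ell(\beta)}p_\alpha p_\beta$ is $O((Cz)^dn^{2-j})$. Also $\sum_{\alpha,\beta\vdash d}\mon_g(\alpha,\beta)\le C_g^d\,d!$ by \cite{GGN5}. So $|\partial f|\le(1+O(z))\theta$, $\var_n\Lambda=O(z)$ and $\var_n\Phi=O(1/n)$, as required.

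Fix this $t_1$, and put $M=2M_0+1$ with $M_0$ from Lemma \ref{curve}. We may assume $n_1(\delta)\ge\delta^{-3}$.

\begin{lem}\label{down}
Let $\theta\asymp n$, and let $\delta'\ge1/n$ be small. Suppose that the sizes $n+1,\dots,n+4$ are good at coupling $\theta$, with constants $(\kappa',M',\delta')$ in (H1)--(H3), where $M'\le M+1$. Then size $n$ is good with constants $(\kappa'+C/n,\,M'+C\delta',\,C\delta')$.
\end{lem}

\begin{proof}
Let $\omega\in\Omega_n$. By \eqref{toda} and (H2), $|H(\omega+o)|$ is bounded below. By (H3), $H(\omega+2o)/H(\omega+o)=1+O(\delta')$. By (H3) and Cauchy's estimate,
\[
D_o^2H(\omega)=\partial_x\partial_y\Phi_{o,o}(\omega+p)\big|_{p=o}=O(\delta').
\]
Hence $H(\omega)/H(\omega+o)=1+O(\delta')$. Now \eqref{toda} shows that $Z(\omega)\ne0$ and $D_o^3f(\omega)=O(\delta')$. Thus
\[
f=3S_of-3S_o^2f+S_o^3f+O(\delta')
\]
on $\Omega_n,\dots,\Omega_{n+3}$, which gives (H3). Then $\Lambda_p=S_o\Lambda_p-\Phi_{p,o}$ gives (H2). Finally $f=S_of-\Lambda_o$ and \eqref{cauchy} give (H1).
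\end{proof}

We now choose $n$ by Ekeland's device. For each small $\delta$, take $n_0\ge2n_1(t_1/t_0)^{1/\delta}$ with $\theta_{n_0}\le n_0/t_0$. Let $n\ge n_1$ minimize
\[
\log(\theta_n/n)+\delta|\log(n/n_0)|.
\]
Then $n\ge2n_1$ and $n/\theta_n\in[t_0,t_1]$. As $\delta\to0$, we have $\theta_{n+k}\ge\theta_ne^{(k-o(1))/n}$ for each fixed $k\in\mathbb Z$.

From now on $\delta\to0$ along a sequence, and we pass to subsequences freely. A \emph{window} consists of the sizes $n+k$ and couplings $\theta_ne^{\tau/n}$ with $k$ and $\tau$ bounded. The pairs with $k\ge\tau+1$ are eventually good. By iterating Lemma \ref{down}, in every window $Z\neq0$, (H1) and (H2) hold with constants $\kappa+o(1)$ and $M+o(1)$, and
\begin{equation}\label{growth}
\var_{n+k}\Phi\le C_1^{1+(\tau-k)_+}\delta,
\end{equation}
where $C_1>1$ is independent of the window. In particular, $Z$ does not vanish at $(n,\theta_n)$. By the definition of $\theta_n$, \emph{one of (H1)--(H3) is an equality at $(n,\theta_n)$}.

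\subsection{Extension in one eigenvalue}
Compactness comes from a gain in the radius, from $\kappa^2$ to $\kappa^3$.

\begin{lem}\label{extend}
Let $\omega_\xi=(\xi,a;b)$ have size $m$ in a window, with $|\xi|\le\kappa^3$ and all other coordinates in $\cD$. Then $Z(\omega_\xi)\ne0$ and
\[
\re\big(\Lambda_p(\omega_\xi)-\Lambda_p(\omega_0)\big)=O(1).
\]
If $\mathsf Q$ is a fixed polynomial in the shifts $S_p$ by probes and $\Psi=\mathsf Q\Phi$, then
\[
|\Psi(\omega_\xi)-\Psi(\omega_0)|\le C(\var_{m-1}\Psi+\var_m\Psi)+O_{\mathsf Q}(n^{-1/2}),
\]
with $C$ independent of $\mathsf Q$ and of the window.
\end{lem}

\begin{proof}
By continuity we may assume that all $b$-coordinates lie in $\D$. If $|W|\le\kappa^2\theta$ on $\cD_\kappa$, then Lemma \ref{descent} applies with a fixed $c$, because $2\kappa^4/t_0<1/2$. Then \eqref{jack} and (H1) give $|W|\le(\kappa+o(1))\theta$. The continuity argument of Lemma \ref{small} shows that $Z\ne0$ and that this bound holds. Writing $\omega=\omega_\xi$, identity \eqref{step} becomes
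\begin{equation}\label{step2}
\Lambda_p(\omega)=\Lambda_p(\tilde\omega)-\log\phi_+(y),
\end{equation}
and $\log\phi_+=O(1)$ on $\cD_\kappa$.

The configurations $\tilde\omega+o$ and $\omega_0$ have the same $a$-part, and the ratio of the polynomials of their $b$-parts is $\phi_-$. By Lemma \ref{lip} and \eqref{cauchy}, every symmetric holomorphic $h$ therefore satisfies
\begin{equation}\label{move}
|\re(h(\tilde\omega)-h(\omega_0))|\le C(\var_{m-1}\re h+\var_m\re h).
\end{equation}
Taking $h=\Lambda_p$ proves the first estimate.

Let $\pi$ be a collection of $j$ probes $(x_l,y_l)$, with $j$ bounded. Mark with $\pi$ the objects which Lemma \ref{descent} attaches to $\omega+\pi$. By the first estimate and (H2), the function $y\mapsto\Lambda_p(\omega+\pi)-\Lambda_p(\omega)$ has bounded real part on $\cD$. Its derivative $W^\pi-W$ is $O(n)$ on $\cD_\kappa$. So its $i$th Taylor coefficient, for $i\geq1$, is
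\[
O(\min(1,n\kappa^{-i}))=O(n^{1/2}\kappa^{-i/2}).
\]
Hence $W^\pi-W=O(n^{1/2})$ on $\cD_{\kappa^{1/3}}$, and on that disc
\[
(1+j/m)\phi^\pi-\phi=O\Big(n^{-1/2}+n^{-1}\sum_l|y-y_l|^{-1}\Big).
\]
On the annulus $1\le|y|\le\kappa$, both $\phi$ and $\phi^\pi$ have real part at least $c$. It follows that $\log(\phi^\pi/\phi)$ is $O(n^{-1/2})$ in $L^2$ of the unit circle, and uniformly on $|y|=\kappa^{1/3}$. Consequently $\log(\phi_+^\pi/\phi_+)=O(n^{-1/2})$ on $\cD$.

The $b$-parts of $\widetilde{\omega+\pi}$ and $\tilde\omega+\pi$ have polynomials with ratio $\phi_-^\pi/\phi_-$. By Lemma \ref{lip} and (H2), the values of $\Lambda_p$ at these two configurations differ by $O(n^{-1/2})$. Subtracting two instances of \eqref{step2},
\[
\Lambda_p(\omega+\pi)-\Lambda_p(\omega)=\Lambda_p(\tilde\omega+\pi)-\Lambda_p(\tilde\omega)+O(n^{-1/2}).
\]
As $\Psi$ is a linear combination of such differences, $\Psi(\omega)=\Psi(\tilde\omega)+O_{\mathsf Q}(n^{-1/2})$. Now apply \eqref{move} to $\Psi$ and $i\Psi$.
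\end{proof}

\subsection{Passage to a limit curve}

\begin{lem}\label{limit}
Take any sequence of configurations in the closed unit polydisc, in a window. Along a subsequence, $n/\theta\to t$, the empirical measures converge to $\mu_A,\mu_B$, and there is a limit curve for these data such that
\[
e^{\Phi}\to\mathcal E,\qquad\theta^{-1}\partial_x\Lambda_{xy}\to v(x),\qquad\theta^{-1}\partial_y\Lambda_{xy}\to w(y).
\]
The first convergence is uniform when one argument lies in $\cD_{\kappa^2}$ and the rest in $\cD$. The other two are uniform for $x\in\cD_\kappa$ and $y\in\cD_\kappa$ respectively.
\end{lem}

\begin{proof}
Lemma \ref{extend} and Montel's theorem give a limit for $\Phi$, modulo $2\pi i\mathbb Z$, which we again call $\Phi$. Moving the $b_j$ to $0$ one at a time and using (H2), we see that the oscillation of $\re f$ in one $a$-coordinate $x\in\cD_{\kappa^2}$ is $O(n)$. So $\theta^{-1}\partial_x\Lambda$ has a limit $v$, which does not depend on $y$, and $|v|\le\kappa$ on $\cD_\kappa$ by (H1). The same holds for $w$.

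By \eqref{growth}, the limit $\Phi$ is unchanged by finite modifications of the configuration. Hence $\Phi_{xy,p}+\Phi_{x'y',p}$ depends only on the multisets $\{x,x'\}$ and $\{y,y'\}$. With the symmetry of $\Phi$, this lets us write
\begin{equation}\label{biadd}
\Phi_{xy,x'y'}=\Phi_A(x,x')+\Phi_B(y,y')-\log\mathsf k(x,y')-\log\mathsf k(x',y),
\end{equation}
with $\Phi_A,\Phi_B$ symmetric. Identity \eqref{fay} becomes
\[
\mathsf k(x,y')\mathsf k(x',y)-\mathsf k(x,y)\mathsf k(x',y')
=t^{-1}(x-x')e^{\Phi_A(x,x')}\cdot(y-y')e^{\Phi_B(y,y')}.
\]
The $2\times2$ minors of $\mathsf k$ thus form a kernel of rank one. By Desnanot--Jacobi, the $3\times3$ minors vanish. So $\mathsf k(x,y)=\det(\mathbf u_A(x),\mathbf u_B(y))$, with $\mathbf u_A,\mathbf u_B$ holomorphic from a neighbourhood of $\cD$ to $\C^2$.

Let $s_A,s_B$ be their projectivizations. These have disjoint images because $\mathsf k\ne0$. They are univalent because $\det(\mathbf u_A(x),\mathbf u_A(x'))$ is a nonzero multiple of $(x-x')e^{\Phi_A}$, and likewise for $B$. Solving the last display for $e^\Phi$ gives \eqref{szego}.

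The first identity in \eqref{ward} gives $\sum_i\partial_{a_i}\Lambda_{xy}+\partial_x\Lambda_{xy}=\theta y$. Also $\partial_{a_i}\Lambda_{xy}(\omega)$ is the derivative of $\Phi_{xy,p'}(\omega-p')$ in $x'$, at $p'=(a_i,b_1)$. In the limit,
\begin{equation}\label{string}
t\int\partial_a\Phi_{xy,ab}\,d\mu_A(a)=y-v(x).
\end{equation}
By \eqref{szego}, this reads
\begin{equation}\label{string2}
Y(s_B(y))-y=Y(s_A(x))-t\G_{\mu_A}(x)-v(x).
\end{equation}
Both sides are therefore constant, and we choose $c_Y$ to make them zero. Together with the twin statement, this shows that $(s_A,s_B)$ is a limit curve.
\end{proof}

Equality in (H1) is now impossible, since $|v|,|w|\le1$ on $\cD_\kappa$ by Lemma \ref{curve}(a). Each increment in (H2) is, up to $O(\delta)$, a value of $\re\Phi$ or a difference of two such values, of the kind covered by Lemma \ref{limit}. So it is at most $2M_0+o(1)$ by Lemma \ref{curve}(c). We conclude that $\var_n\Phi=\delta$ at $\theta=\theta_n$.

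\subsection{Extraction of a critical node}\label{sec:char}
On polynomials $\mathsf Q$ in the shifts $S_p$ by probes, define a seminorm
\[
\|\mathsf Q\|=\sup_{J}\ \limsup_{\delta\to0}\ \sup_{|k|,|\tau|\le J}\
\delta^{-1}C_1^{-(\tau-k)_+}\var_{n+k}(\mathsf Q\Phi),
\]
where the variation is taken at coupling $\theta_ne^{\tau/n}$. It is finite by \eqref{growth}. We have just shown that $\|1\|\ge1$. The shifts act as commuting contractions.

We use the theorem of S\l odkowski and \.Zelazko \cite{SZ} that any commuting family of bounded operators on a nonzero complex Banach space has a joint approximate eigenvalue. Applied to the completion, it gives numbers $\chi(p)$ and polynomials $\mathsf Q_i$ with $\|\mathsf Q_i\|=1$ and $\|(S_p-\chi(p))\mathsf Q_i\|\to0$, for $p$ in a countable dense set of probes.

For each $i$, choose $\delta$ and $(k_i,\tau_i)$ which nearly attain $\|\mathsf Q_i\|$. Take $\delta$ so small that all errors below which depend on $\mathsf Q_i,k_i,\tau_i$ tend to zero as $i\to\infty$; recall that $n\ge\delta^{-3}$. Put
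\[
\Psi=\delta^{-1}C_1^{-(\tau_i-k_i)_+}\mathsf Q_i\Phi,
\]
and measure $(k,\tau)$ from $(k_i,\tau_i)$. In each window we then have
\begin{equation}\label{bdd}
\var\Psi\le CC_1^{(\tau-k)_+},\qquad \var(S_p-\chi(p))\Psi\to0,
\end{equation}
and some increment of $\Psi$ at $k=\tau=0$ has modulus at least $1/2$. Take the configuration where this happens, and delete two pairs which contain its changed and exceptional coordinates, if any. Call the result $\omega$, and apply Lemma \ref{limit} to it.

The quantity $D_{p_3}\Psi_{p_1,p_2}$ is symmetric in the three probes. By \eqref{bdd} and Lemma \ref{extend}, it is bounded and holomorphic in each single coordinate, of a probe or of the configuration, on $\D_{\kappa^3}$. Let $c(p_1,p_2,p_3)$ be its limit at $\omega$. We take the corresponding limits also for every $\tau$, and after finite modifications of $\omega$. By \eqref{bdd}, adjoining $p$ multiplies these limits by $\chi(p)$. By the choice of $\omega$ and Vitali's theorem, $c\not\equiv0$. So $\chi$ extends holomorphically in each coordinate, and
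\[
\chi(x,y)\chi(x',y')=\chi(x,y')\chi(x',y).
\]
Thus $\chi(x,y)=\chi_A(x)\chi_B(y)$.

If $a\in\supp\mu_A$ and $b\in\supp\mu_B$, we may also delete from $\omega$ any fixed number of pairs which converge to $(a,b)$. Hence $\chi(a,b)\ne0$, and each deletion divides $c$ by $\chi(a,b)$.

Three further relations pass to the limit. First, $D_p+S_pD_{p'}=S_pS_{p'}-1$ gives
\begin{equation}\label{cocycle}
c(\cdot,\cdot,p)+\chi(p)c(\cdot,\cdot,p')\quad\text{depends only on }\{x,x'\}\text{ and }\{y,y'\}.
\end{equation}
Second, subtract two instances of \eqref{fay} at configurations which differ by finitely many probes. The error in linearizing is $O(\delta^2+1/n)$, so
\begin{equation}\label{linfay}
c(xy,x'y',\cdot)\,e^{-\Phi_{xy,x'y'}}=c(xy',x'y,\cdot)\,e^{-\Phi_{xy',x'y}}.
\end{equation}
Third, \eqref{ward} gives $n^{-1}\sum_i\partial_{a_i}\Psi\to0$, as only boundedly many terms come from probes. Arguing as for \eqref{string}, we get for $b\in\supp\mu_B$ that
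\begin{equation}\label{linstring}
\int\chi(a,b)^{-1}\partial_ac(\cdot,\cdot,ab)\,d\mu_A(a)=0,
\end{equation}
and its twin.

\subsubsection{The case $\chi\equiv1$}
Fix $p_3$ so that $\dot\Phi=c(\cdot,\cdot,p_3)\not\equiv0$. By \eqref{cocycle} and \eqref{linfay}, the function $\Phi+\epsilon\dot\Phi$ has the form \eqref{biadd} and satisfies the limiting Fay identity, over the ring $\C[\epsilon]/(\epsilon^2)$. The rank two argument of Lemma \ref{limit} divides only by units, so it works over this ring. It shows that $\dot\Phi$ is the variation of $\log\mathcal E$ under holomorphic variations $\dot s_A,\dot s_B$. We regard these as vector fields near $D_A$ and $D_B$.

Let $\dot Y$ be the resulting variation of $Y$ at fixed $s$, which is holomorphic off $D_A$. By \eqref{linstring}, the variation of \eqref{string2} reads
\[
(\dot Y+Y'\dot s_B)\big|_{s_B(y)}=(\dot Y+Y'\dot s_A)\big|_{s_A(x)}
\]
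for $|y|\le1$ and $|x|$ slightly larger than $1$. Both sides equal a constant, which we absorb in $\dot Y$. So $\dot s_A$ and $\dot s_B$ are restrictions of one meromorphic vector field on the sphere, equal to $-\dot Y/Y'$ on $\Sigma$. Its poles are zeros of $dY$ in $\Sigma$. By the twin argument they are also zeros of $dX$.

By Lemma \ref{curve}(b) there are no such points. The vector field is thus an infinitesimal M\"obius transformation, which does not change $\mathcal E$. Hence $\dot\Phi=0$, a contradiction.

\subsubsection{The case $\chi\not\equiv1$}
By \eqref{cocycle},
\[
(\chi(p)-1)\,c(\cdot,\cdot,p')=(\chi(p')-1)\,c(\cdot,\cdot,p).
\]
By symmetry, $c=c_0\prod_{j=1}^3(\chi(p_j)-1)$ with $c_0\neq0$. Now \eqref{linfay} and \eqref{biadd} say that $(1-\chi_A(x)\chi_B(y))/\mathsf k(x,y)$ has rank one. A rank two factorization is unique up to a change of basis. So, in a suitable coordinate on the sphere,
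\[
s_A=\chi_A,\qquad s_B=1/\chi_B.
\]

Let $a\in\supp\mu_A$ and $b\in\supp\mu_B$. Replacing $j$ pairs near $(a,b)$ by copies of a probe $p$ multiplies $c$ by $(\chi(p)/\chi(a,b))^j$. By \eqref{bdd} this is bounded in $j$, so $|\chi(p)|\le|\chi(a,b)|$. After rescaling the coordinate, this is (N1), with $e^{-L}=|\chi(a,b)|$. Relation \eqref{linstring} and its twin give (N2).

For each $\tau$, the derivative of $D_{p_3}\Psi$ in a coordinate near $a$ converges to $\chi_A'(a)/\chi_A(a)$ times the limit of $D_{p_3}\Psi$. By the second identity in \eqref{ward} and its twin, changing the coupling by $\tau$ therefore multiplies $c$ by $e^{m\tau}$, where
\[
m=\int a\,\frac{\chi_A'}{\chi_A}\,d\mu_A=\int b\,\frac{\chi_B'}{\chi_B}\,d\mu_B.
\]
By (N1), $m$ is real. Adjoin $j\in\mathbb Z$ copies of $(a,b)$, deleting them if $j<0$, and take $\tau=j$. This multiplies $c$ by $(\chi(a,b)e^m)^j$, which is bounded on $\mathbb Z$ by \eqref{bdd}. So $m=L$, which is (N3).

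We have produced a critical node, contrary to Proposition \ref{nonode}. Since $t_0>4$ was arbitrary, this proves the following.

\begin{thm}\label{hciz}
For $\varepsilon<1/4$ and all large $N$, the integral $I_N$ has no zeros on the polydisc of radius $\varepsilon$.
\end{thm}

\subsection{The BGW integral}\label{sec:bgw}

\begin{thm}\label{bgw}
For all large $N$, the integral $J_N$ has no zeros on the polydisc of radius $1/4$.
\end{thm}

\begin{proof}
Put $x_i=4z^2c_i$, so that $|x_i|\le1/4$. Let $\mathcal I_j,\mathcal K_j$ be the modified Bessel functions. The character expansion and the Cauchy--Binet formula show that $J_N$ is a nonzero constant times
\[
\det\big[x_i^{j/2}\mathcal I_j(N\sqrt{x_i})\big]_{1\le i\le N,\ 0\le j<N}\big/\Delta(x).
\]
If $J_N=0$, some nonzero $F=\sum_{j<N}\gamma_jx^{j/2}\mathcal I_j(N\sqrt x)$ is therefore divisible by $P=\prod_i(x_i-x)$. Suppose that this happens along a sequence $N\to\infty$. We may assume that the empirical measures of the $x_i$ converge.

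\emph{The phase.} For $|u-1|\le1/4$, the map $x\mapsto(u+x)^{-1/2}$ is univalent on $\cD_{1/4}$ with convex image. So the mean of its values at the $x_i$ is its value at some $x^*(u)\in\cD_{1/4}$. Brouwer's theorem gives $u=1-x^*(u)$, and we may assume that $u$ converges. Then $\sigma_i=\sqrt{u+x_i}$ satisfies $\sum_i\sigma_i^{-1}=N$.

Put $\sigma=\sqrt{x+u}$ with $\re\sigma>0$. Let $\tau=\sigma/\sqrt u$ and $\lambda_i=(1+x_i/u)^{-1/2}$, and define
\[
\Xi=\frac1N\sum_i\varphi(\tau\lambda_i),\qquad\varphi(\zeta)=2\zeta+\log\frac{1-\zeta}{1+\zeta}.
\]
As $|x_i/u|\le1/3$, we have $|\lambda_i-1|\le0.225$ and $|\arg\lambda_i|<\pi/18$. For $a=\re\zeta>0$,
\[
\re\varphi(\zeta)<0\iff|\zeta|^2<2a\coth2a-1\iff|1-\zeta|^2<\frac{4a}{e^{4a}-1}.
\]
Since $(2a\coth2a-1)/a^2$ decreases from $4/3$, this region is starlike about $0$, and $\re\varphi>0$ for $\pi/6<|\arg\zeta|<\pi/2$. So $\re\Xi>0$ on the rays $\arg\tau=\pm\pi/3$, where it grows linearly.

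We claim that $\re\Xi<0$ for $0<\tau\le1$. The function $4a/(e^{4a}-1)$ is decreasing, and exceeds $0.074$, $0.0438$ and $0.042$ at $a=1$, $1.17$ and $1.18$ respectively. If $|u|\ge0.9$, then $|\lambda_i-1|<0.18$, so every $\lambda_i$ lies in the region and the claim follows.

Suppose that $|u|<0.9$. The point $\zeta=0.95\lambda_i$ has $0.73<a<1.17$ and $|1-\zeta|^2\le0.1433-0.1a$, so it lies in the region. This covers $\tau\le0.95$. For $0.95\le\tau\le1$,
\[
\re\Xi\le2\sqrt{0.9}+\log\frac{\frac13+1-0.95^2}{(0.95+\sqrt{2/3})^2}<0.
\]
These estimates are uniform in $N$ away from $\tau=0$. Near that point, $\Xi=-\frac23\tau^3N^{-1}\sum_i\lambda_i^3+O(\tau^5)$, and $|\arg\sum_i\lambda_i^3|<\pi/6$.

\emph{The Riemann--Hilbert problem.} Cut the plane along $\Gamma_\infty=-u+(-\infty,0]$ and $\Gamma_0=[-u,0]$, oriented towards $0$. The function
\[
\hat F=\frac i\pi\sum_{j<N}(-1)^j\gamma_jx^{j/2}\mathcal K_j(N\sqrt x)
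\]
has jump $\hat F_+-\hat F_-=F$. Put $\mathsf e=e^{N\sigma}/\prod_i(\sigma_i+\sigma)$, so that $P\mathsf e^2=e^{N\Xi}$. Consider the row vector
\[
\mathbf m=\big(F/(P\mathsf e),\ \hat F\mathsf e\big).
\]
By the asymptotics of the Bessel functions, $\mathbf m=O(|x|^{-3/4})$ at infinity. It has at most a logarithmic singularity at $0$. Its jump matrices on $\Gamma_0$ and $\Gamma_\infty$ are
\[
\begin{pmatrix}1&e^{N\Xi}\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&0\\e^{-N\Xi_-}&1\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\e^{-N\Xi_+}&1\end{pmatrix}.
\]
Move the two lower triangular factors to the rays $\arg\tau=\pm\pi/3$. No $\sigma_i$ is crossed, and the decay at infinity is preserved.

In the local coordinate $(-\frac34\Xi)^{2/3}$ at $-u$, the jumps are now those of the Airy model problem, and the contours lie in its admissible sectors. The Airy parametrix \cite{DKMVZ} provides an invertible matrix function $\mathbf M$ with the following properties. It has exactly these jumps inside a small fixed disc about $-u$. Outside the disc it is independent of $N$ except through $u$, has only the constant jump on $\Gamma_\infty$, and satisfies $\mathbf M^{\pm1}=O(|x|^{1/4})$. Across the boundary of the disc its jump is $1+O(1/N)$.

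Thus $\mathbf r=\mathbf m\mathbf M^{-1}$ is $O(|x|^{-1/2})$ at infinity. By the signs of $\re\Xi$, its jump matrix $\mathbf J$ tends uniformly to the identity as $N\to\infty$, and $\mathbf J-1$ decays rapidly at infinity. Cauchy's formula gives $\mathbf r_-=\mathcal C_-(\mathbf r_-(\mathbf J-1))$ in $L^2$ of the contour. The Cauchy operators $\mathcal C_-$ are uniformly bounded, so $\mathbf r=0$ for large $N$. Hence $F=0$, a contradiction.
\end{proof}

Theorem \ref{main} follows from Theorems \ref{hciz} and \ref{bgw}, Proposition \ref{reduce}, and the zeros found in Section \ref{sec:zeros}.

\end{document}
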